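\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Cubic Bogolyubov-Valatin transformations and 3-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Holten and Scharnhorst showed that the nonlinear Bogolyubov-Valatin
transformations of one fermionic mode are the rotations of the imaginary
quaternions. Here we determine, for every number $n\ge3$ of modes, all
canonical transformations that are at most cubic in the creation and
annihilation operators. We assume no locality and no symmetry, not even
conservation of fermion parity. Up to linear transformations there are exactly
three families. The parity-conserving transformations are governed by
Euclidean 3-Lie algebras and split into independent two-mode blocks. It
follows that the inverse of a cubic transformation is cubic, and we obtain all
Hamiltonians which such a transformation relates to $n$ Fermi oscillators.
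Both the splitting and the preservation of the degree under inversion fail in
degree five.
\end{abstract}

\maketitle

A many-body problem can often be simplified by passing to new variables which
obey the same algebra as the old ones. For fermions, the standard tool is the
linear transformation of Bogolyubov and Valatin \cite{bogo,vala}. For $n$
modes these transformations form the group $O(2n)$, and they reduce every
quadratic Hamiltonian to Fermi oscillators. Interactions can be absorbed only
by nonlinear transformations. Two special classes have long been in use: the
$SO(2n+1)$ transformations of Fukutome, Yamamura and Nishiyama \cite{fuku}
(also see \cite{colp,hend}), and the two-mode transformation of \"Ostlund and
Mele \cite{ostl}. Van Holten and Scharnhorst solved the canonical conditions in
full for one mode, where the group is $SO(3)$ \cite{holt}, and for two modes,
where it is $SO(6)/{\bf Z}_2$ \cite{scha}. For general $n$, every
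transformation is a conjugation by an element of $SU(2^n)$, and generators of
this group and of its parity-conserving subgroup have been given by Bazzanella
and Nilsson \cite{bazz}. The structure of the finite subgroup that permutes
Majorana monomials is also known \cite{bett}. However, a typical element of the
group produces polynomials of degree $2n$, and these descriptions do not tell
us which quasiparticle operators have low degree. In the present paper we
answer this question up to degree three, the first degree at which a
parity-conserving transformation can be nonlinear. For this class, we thereby
carry out the $n$-mode programme proposed in \cite{holt}.

Let us consider $n$ pairs of fermion operators $\hat a_k$, $\hat a_k^\dagger$
in Fock space and put $N=2n$. In terms of
$\gamma_{2k-1}=\hat a_k+\hat a_k^\dagger$ and
$\gamma_{2k}=i(\hat a_k^\dagger-\hat a_k)$, the canonical anticommutation
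relations (CAR) read
\begin{equation}
\label{car}
\gamma_j^\dagger=\gamma_j,\qquad \{\gamma_j,\gamma_k\}=2\delta_{jk}.
\end{equation}
Let $\tau$ be the normalized trace. The $2^N$ ordered monomials in the
$\gamma_j$ form a basis of the operator algebra which is orthonormal for
$\langle X,Y\rangle=\tau(X^\dagger Y)$. We denote the real span of the
$\gamma_j$ by $V$ and identify the real span of the monomials of degree $k$
with $\Lambda^kV$. For $y\in V$ and $X\in\Lambda^kV$,
\begin{equation}
\label{cliff}
\begin{split}
yX&=y\wedge X+\iota_yX,\\
Xy&=(-1)^k\,(y\wedge X-\iota_yX),
\end{split}
\end{equation}
where $\iota_y$ denotes contraction.

A Bogolyubov-Valatin transformation is given by a second system
$\beta_1,\dots,\beta_N$ of operators in Fock space obeying eq.\ (\ref{car}).
We denote its real span by $E$. Everything just said about $V$ applies to $E$
as well. The linear transformations are the changes of orthonormal basis, so
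we call two transformations {\it equivalent} if they differ by such changes in
$V$ and in $E$. A transformation is {\it cubic} if all $\beta_j$ have degree at
most three in the $\gamma_j$ (that is, in the $\hat a_k$, $\hat a_k^\dagger$).

We can now write down the Ansatz for the general cubic transformation. Each
$\beta\in E$ is Hermitian and traceless, and therefore
\begin{equation}
\label{ansatz}
\beta=\ell+i\omega+iv,
\end{equation}
where $\ell\in V$, $\omega\in\Lambda^2V$ and $v\in\Lambda^3V$ depend linearly
on $\beta$. Fermion parity is conserved precisely if $\omega\equiv0$. The CAR
require that $\beta^2$ be a number for all $\beta\in E$. The operator
$\{\omega,v\}$ has components of degrees 1 and 5 only, while $\omega^2$ and
$v^2$ have components of degrees 0 and 4 only. Separating degrees, we find
\begin{eqnarray}
\label{odd}
\ell\wedge\omega=0,&\qquad&\{\omega,v\}=0,\\
\label{even}
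\iota_\ell v=0,&\qquad&\omega^2+v^2\in{\bf R}.
\end{eqnarray}

Let us have a look at three families of solutions. In all of them the angles
lie in $(0,\pi/2]$. For the first, choose $0\le p\le n/2$. For
$\alpha=1,\dots,p$, let $V_\alpha$ be the span and $\Gamma_\alpha$ the product
of $\gamma_{4\alpha-3},\dots,\gamma_{4\alpha}$, and let $V_0$ be the span of
the remaining $\gamma_j$. Type I is
\begin{equation}
\label{I}
\beta_j=\begin{cases}
(\cos\theta_\alpha+i\sin\theta_\alpha\,\Gamma_\alpha)\,\gamma_j,
&\gamma_j\in V_\alpha,\\
\gamma_j,&\gamma_j\in V_0.
\end{cases}
\end{equation}
It consists of $p$ copies of the transformation of \cite{ostl}, in the Majorana
form given in \cite{bazz}. Type II is
\begin{equation}
\label{II}
\beta_1=\gamma_1,\quad
\beta_j=(\cos\theta+i\sin\theta\,\gamma_1)\,\gamma_j\quad(j\ge2).
\end{equation}
It belongs to the group of \cite{fuku}. For $n=1$, $\theta$ is the middle Euler
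angle of the rotations found in \cite{holt}. Type III is
\begin{equation}
\label{III}
\begin{split}
&\beta_1=\gamma_1,\quad \beta_2=i\gamma_1\gamma_2,\quad
\beta_3=i\gamma_1\gamma_3,\\
&\beta_j=i(\cos\theta\,\gamma_1+\sin\theta\,\gamma_2\gamma_3)\,\gamma_j
\quad(j\ge4).
\end{split}
\end{equation}
All three are canonical, because $\beta_j={\sf U}\gamma_j{\sf U}^\dagger$ with
the unitary operators
\begin{equation}
\label{U}
\begin{split}
&{\sf U}_{\rm I}={\rm e}^{\,i\sum_\alpha\theta_\alpha\Gamma_\alpha/2},\qquad
{\sf U}_{\rm II}={\rm e}^{\,i\theta\gamma_1/2},\\
&{\sf U}_{\rm III}={\rm e}^{\,\theta\gamma_1\gamma_2\gamma_3/2}\,
{\rm e}^{\,i\pi\gamma_1/4}.
\end{split}
\end{equation}
Our main result is that this list is complete.

{\it For $n\ge3$, every cubic Bogolyubov-Valatin transformation is equivalent
to one of type I, II or III. The type and the angles (up to their order) are
uniquely determined. For every $n$, a parity-conserving cubic transformation is
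equivalent to one of type I.}

Uniqueness is quickly settled. Type I has $\omega\equiv0$, type II has
$\omega\not\equiv0$ and $v\equiv0$, and in type III neither map vanishes. The
angles can be read off from the singular values of $\ell$ (types I and II) or
of $v$ (type III). The proof of completeness starts from a sum rule. With its
help we treat first the parity-conserving and then the parity-violating case.

The sum rule compares a transformation with its inverse. Let $g_1,\dots,g_N$
be any system obeying eq.\ (\ref{car}), with parity operator
$P_g=i^ng_1\cdots g_N$. The dual operators $\tilde g_j=iP_g\,g_j$ also obey
eq.\ (\ref{car}). They have degree $N-1$ in the $g_j$ and satisfy
$\tilde g_j\tilde g_k=g_jg_k$. Moreover, $\tilde g_j$ anticommutes with $g_j$
and commutes with all other $g_k$. If $X_k$ is the component of degree $k$ of
an operator $X$ with respect to the $g_j$, we put $D_g(X)=\sum_kk\|X_k\|^2$
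(this is the operator size of \cite{robe}). Expanding in monomials gives
\begin{equation}
\label{size}
\begin{split}
D_g(X)&=\tfrac14\textstyle\sum_j\|[\tilde g_j,X]\|^2,\\
D_{\tilde g}(X)&=\tfrac14\textstyle\sum_j\|[g_j,X]\|^2 .
\end{split}
\end{equation}
Summing $\|[\tilde\gamma_j,\beta_k]\|^2$ over $j$ and $k$ in either order, we
obtain for every transformation, of whatever degree,
\begin{equation}
\label{sum1}
\sum_kD_\gamma(\beta_k)=\sum_jD_{\tilde\beta}(\tilde\gamma_j).
\end{equation}

Suppose now that the transformation is cubic and conserves parity. Then
$P_\gamma P_\beta$ commutes with all $\beta_k$, so $P_\beta=\pm P_\gamma$, and
the $\gamma_j$ are odd polynomials in the $\beta_k$. Both
$[\tilde\gamma_j,\beta_k]$ and $[\tilde\beta_k,\gamma_j]$ have the same norm as
$\{\gamma_j,\beta_k\}$. Hence the sum rule can be written as
\begin{equation}
\label{sum2}
\sum_kD_\gamma(\beta_k)=\sum_jD_\beta(\gamma_j).
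\end{equation}
Put $s=\sum_{j,k}\tau(\gamma_j\beta_k)^2$. This is the total weight of the
linear terms, both for the transformation and for its inverse. The l.h.s.\ of
eq.\ (\ref{sum2}) equals $s+3(N-s)$. The r.h.s.\ exceeds this value if any
$\gamma_j$ has a component of degree five or more in the $\beta_k$.
Consequently, the inverse is cubic: each $y\in V$ has the form
\begin{equation}
\label{inv}
y=\ell'(y)+iv'(y),\quad \ell'(y)\in E,\quad v'(y)\in\Lambda^3E.
\end{equation}

Eq.\ (\ref{inv}) forces a symmetry on the transformation. For $\beta\in E$ and
$y\in V$ write $\{\beta,y\}=2\tau(\beta y)+2iR(\beta,y)$. Evaluating the
anticommutator once from eq.\ (\ref{ansatz}) and once from eq.\ (\ref{inv}), we
find
\begin{equation}
\label{R}
R(\beta,y)=\iota_y\,v(\beta)=\iota_\beta\,v'(y),
\end{equation}
where the second contraction refers to $E$. Thus $R(\beta,y)$ is bilinear in
the old and in the new fermions. It lies in the Lie algebra
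\begin{equation}
\mathfrak k=\Lambda^2V\cap\Lambda^2E
\end{equation}
of the compact group ${\rm Spin}(V)\cap{\rm Spin}(E)$. The identity component
$K$ of this group acts orthogonally, by conjugation, on $V$ and on $E$.

These two representations of $K$ are equivalent. To see this, write
$X\in\mathfrak k$ as $\sum_{k=1}^n\mu_ke_{2k-1}e_{2k}$ with $\mu_k\ge0$ and an
orthonormal basis $e_j$ of $V$. Then
\begin{equation}
\tau\left({\rm e}^{tX}\right)=\prod_{k=1}^n\cos\mu_kt .
\end{equation}
This function of $t$ determines the $\mu_k$ (its first positive zero gives the
largest one, whose factor can then be divided out). The normal form of $X$ with
respect to $E$ must therefore have the same coefficients, and $[X,\cdot\,]$ has
the same eigenvalues $\pm2i\mu_k$ on $V$ and on $E$. Every element of $K$ is an
exponential, so the two characters agree. Hence there is an invertible real
intertwiner, and its polar decomposition provides an isometry $J:V\to E$ which
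commutes with $K$.

For $a,b,c,d\in V$ let us now define
\begin{equation}
\label{F}
F(a,b,c,d)=-\tfrac12\,\langle\,[R(Ja,b),c],\,d\,\rangle .
\end{equation}
On the r.h.s.\ we may replace $c,d$ by $Jc,Jd$. Using eqs.\ (\ref{cliff}) and
(\ref{R}), we arrive at the two expressions
\begin{equation}
\begin{split}
F(a,b,c,d)&=\iota_d\,\iota_c\,\iota_b\,v(Ja)\\
&=\iota_{Jd}\,\iota_{Jc}\,\iota_{Ja}\,v'(b).
\end{split}
\end{equation}
The first is antisymmetric in $b,c,d$ and the second in $a,c,d$. Hence $F$ is
totally antisymmetric. Regarding it as an element of $\Lambda^4V$, we have
\begin{equation}
\label{vF}
v(Ja)=\iota_aF,\qquad R(Ja,b)=\iota_b\iota_aF\in\mathfrak k .
\end{equation}
By its definition $F$ is invariant under $K$. In particular,
\begin{equation}
\label{fil}
[\iota_b\iota_aF,\,F]=0\qquad(a,b\in V).
\end{equation}

Eq.\ (\ref{fil}) says that the skew maps $F(a,b,\cdot,\cdot)$ are derivations
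of the triple product with structure constants $F$. This is the fundamental
identity of a 3-Lie algebra \cite{fili}. We use the following theorem,
conjectured by Figueroa-O'Farrill and Papadopoulos \cite{figu} and proved by
Nagy \cite{nagy}, Papadopoulos \cite{papa}, and Gauntlett and Gutowski
(\cite{gaun}, eqs.\ (1.1) and (2.57)): {\it a real four-form on a
finite-dimensional Euclidean space which obeys the fundamental identity is a
linear combination of the volume forms of mutually orthogonal four-planes.}
Thus, in a suitable orthonormal basis of $V$,
\begin{equation}
F=\sum_{\alpha=1}^pf_\alpha\Gamma_\alpha,\qquad f_\alpha\ne0 .
\end{equation}
Here the quaternions reappear: on $V_\alpha\simeq{\bf H}$ the triple product is
a multiple of $a\bar bc-c\bar ba$.

It remains to find the linear part. By eq.\ (\ref{vF}), $\mathfrak k$ contains
$\Lambda^2V_\alpha\simeq{\rm so}(4)$ for each $\alpha\ge1$. The map
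$a\mapsto\ell(Ja)$ commutes with all these algebras. It therefore preserves
their common kernel $V_0$ and acts on each $V_\alpha$ as a real number
$c_\alpha$. Eq.\ (\ref{vF}) now gives $JV_0=V_0$ and
\begin{equation}
Ja=(c_\alpha-if_\alpha\Gamma_\alpha)\,a\qquad(a\in V_\alpha),
\end{equation}
with $c_\alpha^2+f_\alpha^2=1$ because $J$ is an isometry. Changing, if
necessary, the signs of the four new operators of a block and the orientation
of $V_\alpha$, we reach eq.\ (\ref{I}). This proves the result in the
parity-conserving case, for every $n$.

We turn to transformations which mix even and odd terms, as those of
\cite{holt} do. From now on $N\ge6$ and $\omega\not\equiv0$. We first show that
$\ell\not\equiv0$. Suppose the contrary, and consider reversal, the linear
anti-automorphism which fixes each $\gamma_j$. It multiplies a
$\gamma$-monomial of degree $k$ by $\epsilon_k=(-1)^{k(k-1)/2}$, so its two
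eigenspaces are orthogonal. As $\ell\equiv0$, it sends $\beta_j$ to $-\beta_j$
and multiplies a $\beta$-monomial of degree $k$ by $(-1)^k\epsilon_k$. Since
$N-1$ is odd, $\tilde\gamma_j$ and $\tilde\beta_k$ acquire opposite signs and
are orthogonal. Furthermore, $\tilde\gamma_j$ is orthogonal to
$\tilde\beta_k\tilde\beta_l=\beta_k\beta_l$ ($k\ne l$). For $N\ge8$ this holds
because $\beta_k\beta_l$ has degree at most $6<N-1$ in the $\gamma_j$. For
$N=6$ it holds because reversal fixes $\tilde\gamma_j$ and changes the sign of
$\beta_k\beta_l$. Being also traceless, $\tilde\gamma_j$ satisfies
$D_{\tilde\beta}(\tilde\gamma_j)\ge3$, and eq.\ (\ref{sum1}) yields
\begin{equation}
3N-\sum_k\|\omega(\beta_k)\|^2\ \ge\ 3N .
\end{equation}
This contradicts $\omega\not\equiv0$.

Thus $\ell\ne0$ on a dense subset of $E$. By $\ell\wedge\omega=0$ and
continuity, all bivectors in $\omega(E)$ are decomposable. We recall that in a
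linear space of decomposable bivectors any two of the corresponding planes have
a line in common. Either all of them share a line, or all lie in one
three-dimensional space. A nonzero space of this kind is therefore
\begin{equation}
\label{dich}
u\wedge W\ \ (W\perp u)\quad\mbox{or}\quad\Lambda^2Y\ \ (\dim Y=3).
\end{equation}
Let $E_0\subset E$ be the kernel of $\omega$, that is, the space of odd
elements of $E$. Eq.\ (\ref{odd}) implies $\{\omega,\ell+iv\}=0$, and by
polarization
\begin{equation}
\label{anti}
\{\beta,\omega'\}=0\qquad(\beta\in E_0,\ \omega'\in\omega(E)).
\end{equation}
If $\omega(E)=\Lambda^2Y$, choose an orthonormal basis $e_1,e_2,e_3$ of $Y$.
Each $\beta\in E_0$ anticommutes with $e_1e_2$, $e_2e_3$ and $e_3e_1$, and hence
with their product $1$. Then $E_0=0$ and $N=3$, which is impossible. So
$\omega(E)=u\wedge W$ with a unit vector $u$. Let $w_1,\dots,w_r$ be an
orthonormal basis of $W$, let $Z$ be the orthogonal complement of $u$ and $W$
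in $V$, and put $m=\dim Z$. Then
\begin{equation}
\label{dim}
N=1+r+m,\qquad \dim E_0=m+1 .
\end{equation}

The value $r=1$ cannot occur. In that case we could choose
$\beta_2,\dots,\beta_N$ in $E_0$. Only two $\beta$-monomials anticommute with
all of these, so the operators which do so form a two-dimensional space. It is
spanned by the even operator $P_\gamma$ and the odd operator
$P_\gamma\beta_2\cdots\beta_N$. By eq.\ (\ref{anti}), $uw_1$ would be a
multiple of $P_\gamma$, whereas $N>2$.

For $r\ge2$, expand $\beta\in E_0$ in a basis adapted to $u$, $W$, $Z$. By
eq.\ (\ref{anti}), each monomial that occurs contains either $u$ and no $w_j$,
or all $w_j$ but not $u$. Hence
\begin{equation}
\label{E0}
\beta=\lambda u+iu\sigma+\begin{cases}
iw_1w_2z,&r=2,\\
i\kappa\,w_1w_2w_3,&r=3,\\
0,&r\ge4,
\end{cases}
\end{equation}
where $\lambda,\kappa\in{\bf R}$, $\sigma\in\Lambda^2Z$ and $z\in Z$ depend
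linearly on $\beta$. Eq.\ (\ref{even}) becomes
\begin{equation}
\label{cond}
\lambda\sigma=0,\quad\sigma\wedge\sigma=0,\quad
\iota_z\sigma=0\ \ (\mbox{if }r=2).
\end{equation}
Suppose that $\sigma\not\equiv0$ on $E_0$. Then $\lambda\equiv0$. Let
$A=\sigma(E_0)$, and let $Z'\subset Z$ be the smallest subspace with
$A\subset\Lambda^2Z'$. By eq.\ (\ref{dich}), $\dim A\le\dim Z'$, with equality
only if $\dim Z'=3$. For $r\ge4$ this gives $\dim E_0\le m$. For $r=2$,
polarization of $\iota_z\sigma=0$ shows that the elements with $\sigma=0$ have
$z\perp Z'$, so again $\dim E_0\le\dim A+m-\dim Z'\le m$. Both contradict
eq.\ (\ref{dim}). For $r=3$, eq.\ (\ref{dim}) requires $\dim A=m$, hence $m=3$
and $N=7$, whereas $N$ is even.

We conclude that $\sigma\equiv0$. This rules out $r=3$, for which we would have
$N-3=\dim E_0\le2$. Eqs.\ (\ref{dim}) and (\ref{E0}) leave two possibilities:
\begin{eqnarray}
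\label{caseA}
r=2,&\quad&E_0={\bf R}u\oplus iw_1w_2Z,\\
\label{caseB}
r=N-1,&\quad&E_0={\bf R}u .
\end{eqnarray}

In case (\ref{caseA}) take $(\gamma_1,\gamma_2,\gamma_3)=(u,w_1,w_2)$, and let
$\beta_j'$ be the system (\ref{III}) with $\theta=\pi/2$. Then $E_0$ is spanned
by $\beta_1',\beta_4',\dots,\beta_N'$. The operators which anticommute with
$E_0$ are spanned by
\begin{equation}
\beta_2',\quad\beta_3',\quad\beta_1'\beta_4'\cdots\beta_N',\quad
\beta_1'\beta_2'\cdots\beta_N' .
\end{equation}
Up to phases these are $\gamma$-monomials of degrees $2$, $2$, $N$ and $N-2$.
As $N-2>3$, the orthogonal complement of $E_0$ in $E$ is spanned by $\beta_2'$
and $\beta_3'$. The transformation is of type III.

In case (\ref{caseB}) the elements of $E$ orthogonal to $u$ can be labelled by
$w\in W$:
\begin{equation}
\beta(w)=\ell(w)+iuw+iv(w).
\end{equation}
They anticommute with $u$, so $\ell(w)\in W$ and $v(w)\in\Lambda^3W$. By
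eq.\ (\ref{odd}), $\ell(w)$ is parallel to $w$ for all $w$, which means that
$\ell(w)=\mu w$ with a constant $\mu$. The same equation gives
$w\wedge v(w)=0$. Polarize it to $w_j\wedge v(w)+w\wedge v(w_j)=0$, contract
with $w_j$, and sum over $j$. The result is
\begin{equation}
v(w)=w\wedge\rho,\qquad\rho=\frac1{r-2}\sum_j\iota_{w_j}v(w_j).
\end{equation}
We can write $v(w)=w\rho_w$, where $\rho_w$ is the part of the bivector $\rho$
which does not involve the direction of $w$. Eq.\ (\ref{even}) then requires
$\mu\rho_w=0$ and $\rho_w\wedge\rho_w=0$. Therefore $\mu\,w\wedge\rho=0$ and
$w\wedge\rho\wedge\rho=0$ for all $w$. Since $r\ge5$, it follows that
\begin{equation}
\mu\rho=0,\qquad\rho\wedge\rho=0 .
\end{equation}
If $\rho=0$, then $\beta(w)=(\mu+iu)w$. After normalization this is type II,
with $\gamma_1=\pm u$ and $\cot\theta=|\mu|$. If $\rho\ne0$, then $\mu=0$ and
$\rho=\tan\theta\,\gamma_2\gamma_3$ in a suitable basis of $W$. This is type
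III with $\gamma_1=u$, and the proof is complete.

Two consequences can be read off at once. First, for $n\ge3$ the inverse of any
cubic transformation is cubic. For type I this is eq.\ (\ref{inv}), and for
type II we have $\gamma_j={\rm e}^{-i\theta\beta_1}\beta_j$ ($j\ge2$). For type
III we have $\gamma_{2,3}=-i\beta_1\beta_{2,3}$ and
$\gamma_j=-i(\cos\theta\,\beta_1-\sin\theta\,\beta_2\beta_3)\beta_j$ ($j\ge4$).
Second, the transformations of degree at most two are exactly those of the
group $SO(2n+1)$ generated by the $i\gamma_j$ and $\gamma_j\gamma_k$. For $n=1$
this is the result of \cite{holt}. It also holds for $n=2$, since for
$v\equiv0$ eq.\ (\ref{even}) makes $\omega$ decomposable directly and
eq.\ (\ref{E0}) leaves only case (\ref{caseB}). In degree three, however, the
two-mode case treated in \cite{scha} is exceptional. There, conjugating type II
by ${\sf U}_{\rm I}$ gives a cubic transformation with $v\not\equiv0$ and
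$\dim\omega(E)=3$, which is not in our list.

The rigidity found above ends at the next parity-conserving degree. For a set
$A$ of four indices, let $\phi_A$ be the one-block transformation (\ref{I})
with $\theta=\pi/2$. Up to a phase, it replaces each $\gamma_j$ with $j\in A$
by the product of the other three. For $n=7$ put
\begin{equation}
\phi=\phi_{\{1,2,3,4\}}\circ\phi_{\{1,5,6,7\}}\circ
\phi_{\{2,8,9,10\}}\circ\phi_{\{3,11,12,13\}} .
\end{equation}
Each $\phi(\gamma_j)$ has degree at most five, but $\phi^{-1}(\gamma_4)$ is
proportional to $\gamma_5\cdots\gamma_{13}$ and has degree nine.

Nor is there a bound on the size of the blocks in degree five. Let
$\mathfrak g$ be a compact simple Lie algebra with $\dim\mathfrak g<N$ and
structure constants $f_{abc}$ in an orthonormal basis. By the Jacobi identity,
$\sum f_{abc}\gamma_a\gamma_b\gamma_c$ has a scalar square \cite{kost}. Let $C$
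be a Hermitian multiple of it with $C^2=1$. The unitary operator
$(\gamma_N+C)/\sqrt2$ implements the parity-conserving transformation
\begin{equation}
\beta_N=C,\quad\beta_j=-\gamma_j+(\iota_{\gamma_j}C)(\gamma_N+C)\ \ (j<N)
\end{equation}
of degree at most five. A splitting of this transformation into independent
blocks splits $C$, and with it $\mathfrak g$ into ideals. One block must
therefore contain at least $\dim\mathfrak g$ Majorana operators.

Finally, let us determine the Hamiltonians on $n\ge3$ modes which take the form
\begin{equation}
\label{osc}
H=c+\sum_{k=1}^n\varepsilon_k\left(\hat b_k^\dagger\hat b_k-\tfrac12\right)
\end{equation}
with cubic quasiparticle operators $\hat b_k$. By the normal form of
antisymmetric matrices, eq.\ (\ref{osc}) holds in some basis of $E$ precisely
if $H-c\in i\Lambda^2E$. The Hamiltonians in question are thus exactly those
which, in some orthonormal basis of $V$, equal $c+{\sf U}h{\sf U}^\dagger$ with
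$h\in i\Lambda^2V$ and ${\sf U}$ from eq.\ (\ref{U}). For type I, let
$h_{\alpha\alpha'}$ be the part of $h$ with one factor in $V_\alpha$ and one in
$V_{\alpha'}$. With $\theta_0\Gamma_0=0$ we obtain
\begin{equation}
\label{HI}
H_{\rm I}=c+\sum_{\alpha\ge0}h_{\alpha\alpha}+\!\sum_{0\le\alpha<\alpha'}\!
{\rm e}^{\,i\theta_\alpha\Gamma_\alpha+i\theta_{\alpha'}\Gamma_{\alpha'}}
h_{\alpha\alpha'} .
\end{equation}
This describes hopping and pairing with phases that depend on the fermion
parities of the blocks. Its sextic part vanishes if and only if
$h_{\alpha\alpha'}=0$ for all $1\le\alpha<\alpha'$. For the other types write
$h=h'+i\gamma_1y$, where the bilinear $h'$ and the vector $y$ do not involve
$\gamma_1$. Then
\begin{eqnarray}
\label{HII}
H_{\rm II}&=&c+h'+(i\cos\theta\,\gamma_1-\sin\theta)\,y,\\
\label{HIII}
H_{\rm III}&=&c+{\rm e}^{\,\theta\gamma_1\gamma_2\gamma_3/2}\,(h'-y)\,
{\rm e}^{-\theta\gamma_1\gamma_2\gamma_3/2}.
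\end{eqnarray}
Eq.\ (\ref{HII}) describes oscillators in an external field (cf.\
\cite{fuku,colp}) and reduces for $n=1$ to the class found in \cite{holt}.

Because the list is complete, it can also be used to exclude models. Consider
the Hubbard model on $L\ge2$ sites ($N=4L$), with arbitrary hopping and pairing
terms and a nonzero interaction on every site. Its quartic part is
$Q=\sum_xg_x\Omega_x$, where $g_x\ne0$ and $\Omega_x$ is the volume form of the
four-plane $S_x\subset V$ of the site $x$. Eq.\ (\ref{HII}) has no quartic
part, and that of eq.\ (\ref{HIII}) involves at most four Majorana operators,
so only type I is possible. In the absence of sextic terms, eq.\ (\ref{HI})
requires
\begin{equation}
\label{Q}
Q\in V_0\wedge\textstyle\bigoplus_{\alpha\ge1}\Lambda^3V_\alpha .
\end{equation}
Let $\Pi$ be the orthogonal projector onto $V_0$, extended to forms as a
derivation, so that $\Pi Q=Q$. The components of this equation in
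$S_{x'}\wedge\Lambda^3S_x$ ($x'\ne x$) show that $\Pi$ preserves each $S_x$,
and the coefficient of $\Omega_x$ shows that it has trace one there. Hence
$V_0$ is spanned by $L$ unit vectors $l_x\in S_x$. By eq.\ (\ref{Q}), the
decomposable three-form $\iota_{l_x}Q$ lies in
$\bigoplus_{\alpha\ge1}\Lambda^3V_\alpha$, and therefore in a single summand.
The $L$ three-planes so obtained are mutually orthogonal and must belong to
different blocks. This gives $N\ge5L$, a contradiction. No cubic
transformation, however nonlocal, brings such a Hubbard model into the form
(\ref{osc}).

Several questions about higher degrees remain open. Parity-violating
transformations of degree four are not covered here, and they include examples
of a combinatorial kind. Label the points of the projective plane of order
three by $i,\gamma_1,\dots,\gamma_{12}$ and multiply the labels along each of
its 13 lines. Since two lines meet in exactly one point, any twelve of these
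products obey eq.\ (\ref{car}). For parity-conserving transformations of any
degree, eq.\ (\ref{sum2}) shows that inversion preserves the mean degree. We do
not know whether the maximal degree of the inverse is bounded in terms of that
of the transformation, independently of $n$. It would also be of interest to
find the least degree needed to diagonalize interacting models which are known
to have a free spectrum, such as that of \cite{fend}.

\end{document}
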